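\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exe}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\XX}{\mathcal X}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathsf P}
\newcommand{\EE}{\mathsf E}
\newcommand{\Ler}{\mathbb P}
\newcommand{\Sm}{\mathscr A}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
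\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Def}{Def}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2.}}
\newcommand{\ttl}[1]{\textit{\textbf{#1}}}

\title[Hydrodynamic limit on a Riemannian manifold]{Hydrodynamic limit of the Boltzmann equation on a Riemannian manifold: a kinetic selection of the viscosity operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a curved space the incompressible Navier-Stokes equations can be written with several inequivalent Laplacians, and the choice between them has long been debated. We settle this question for dilute gases by deriving the equations from the Boltzmann equation on an arbitrary complete manifold of bounded geometry. The operator obtained is the deformation Laplacian of Ebin and Marsden. In dimensions two and three, the smooth initial data may be large and ill-prepared, and the kinetic solution exists and converges on every compact time interval on which the fluid solution is smooth. For well-prepared data this holds in all dimensions. On closed manifolds and hyperbolic spaces the error is of the order of the Knudsen number, and the linearized operators converge in the norm-resolvent sense. On the hyperbolic plane the limit singles out one of the non-unique Leray-Hopf solutions found by Chan and Czubak. The proof adapts the reduction method of Gervais and Lods to a setting without Fourier transform. Sound waves need not disperse, and we control them through Strichartz estimates on the acoustic time scale.
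\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{From collisions along geodesics to the Navier-Stokes-Fourier system}

Let $(M,g)$ be a Riemannian manifold of dimension $d\ge2$. The Navier-Stokes equations on $M$ appear in the literature in the form
\begin{equation}\label{eq:family}
\partial_tu+\nabla_uu+\nabla\pi=\kappa\,(-\nabla^*\nabla+\sigma\Ric)\,u,\qquad \dv u=0,
\end{equation}
with three different values of $\sigma$. The value $\sigma=-1$ gives the Hodge Laplacian and $\sigma=0$ the Bochner Laplacian. The value $\sigma=1$ gives the \emph{deformation Laplacian} $2\dv\Def u$, where $\Def u$ is the symmetric part of $\nabla u$. These models agree in flat space, but not in general: a rigid rotation of the round sphere is a steady flow only for $\sigma=1$.

A second ambiguity remains once $\sigma$ is fixed. On the hyperbolic plane there are nonconstant harmonic functions $\Phi$ with $\nabla\Phi\in L^2$. For $\sigma=1$ and every $a\ge2\kappa$, the field $e^{-at}\nabla\Phi$ is a smooth solution of \eqref{eq:family} satisfying the energy inequality \cite{CC13,KM}.

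The kinetic description of a gas on $M$ leaves no such freedom. Particles follow geodesics, and a collision takes place at one point $x$, so it only involves the Euclidean space $T_xM$. In the diffusive scaling, with Knudsen number $\eps$, the density $F^\eps(t,x,v)$ on the tangent bundle $TM$ solves
\[
\eps\,\partial_tF^\eps+\TT F^\eps=\frac1\eps\,Q(F^\eps,F^\eps).
\]
Here $\TT$ generates the geodesic flow $(\phi_t)$ and $Q$ is the symmetrized Boltzmann operator, acting in each fibre. The Maxwellian $\mu=(2\pi)^{-d/2}e^{-|v|^2/2}$ is a steady state, and the substitution $F^\eps=\mu+\eps\sqrt\mu\,f^\eps$ gives
\begin{equation}\label{eq:kin}
\partial_tf^\eps+\frac1\eps\TT f^\eps+\frac1{\eps^2}Lf^\eps=\frac1\eps\Gamma(f^\eps,f^\eps),\qquad f^\eps(0)=f^\eps_\ini,
\end{equation}
with $\Gamma(f,h)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu h)$ and $Lf=-2\Gamma(\sqrt\mu,f)$. The problem solved in this paper is to prove that $f^\eps$ has a fluid limit and to identify it.

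\subsection{Literature review}

The deformation Laplacian was proposed by Ebin and Marsden \cite{EM} and studied by Taylor \cite{Tay}. It is supported by arguments from continuum mechanics and relativistic fluids \cite{CCD,ST}, and recently by a kinematic selection principle \cite{WB}. These arguments start from a constitutive law for the stress. The Hodge Laplacian remains in wide use, for instance in probabilistic approaches \cite{Fang}. Rigorous derivations exist for thin Euclidean shells, where the outcome depends on the boundary condition: the Hodge Laplacian is found in \cite{TZ} and the deformation Laplacian in \cite{Miu}. On hyperbolic spaces, uniqueness can be restored by restricting the pressure or by enlarging the class of test fields \cite{CC16,Pie}.

In flat space, the passage from the Boltzmann equation to incompressible fluids has been justified by truncated expansions \cite{DEL}, by compactness \cite{BGL,GSR}, and by spectral methods based on \cite{EP}, see \cite{BU}. Gallagher and Tristani \cite{GT} reached large data by constructing the kinetic solution around the fluid one. Gervais and Lods \cite{GL} developed this into an abstract theory resting on Kato's reduction process and on the isotropy of collisions. Rougher data are treated in \cite{CGT}. These spectral works use the Fourier transform. For large ill-prepared data they also use the dispersion of sound in $\R^d$.

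On curved spaces, a formal Chapman-Enskog computation for surfaces is given in \cite{LC}. Rigorous results concern linear models with one collision invariant: see \cite{HKL} for the trend to equilibrium, and \cite{BL,RT} for spectral convergence to the Laplacian. We know of no earlier rigorous derivation of \eqref{eq:family} from a kinetic equation on a curved manifold.

\subsection{Objectives of the paper}

We have three aims.
\begin{enumerate}
\item[\textbf{(I)}] To find the limit of the spectrum of the linear part of \eqref{eq:kin}.
\item[\textbf{(II)}] To prove the nonlinear limit for large ill-prepared data, throughout the lifespan of the fluid solution, with no assumption on the geodesic flow or on the sign of the curvature.
\item[\textbf{(III)}] To deduce which equation in \eqref{eq:family}, and which of its solutions, a gas selects.
\end{enumerate}

The guiding idea comes from \cite{GL}. There the linearized operator is conjugated to an operator on the null space of $L$. This reduced operator is computed to second order from isotropy alone, and the solution is then built around the fluid solution as a sum of hydrodynamic, acoustic and kinetic parts. The reduction still makes sense when the Fourier symbol $iv\cdot\xi$ is replaced by $\TT$, because isotropy implies that $L$ commutes with parallel transport.

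Two difficulties are new. First, spatial derivatives do not commute with $\TT$, and the commutator loses both a velocity derivative and velocity weights. We therefore keep all spatial regularity at the level of the reduced system, and estimate the kinetic remainder in $L^2\cap L^\infty$. Secondly, sound waves may keep a large amplitude, they feed the vorticity through the Ricci tensor, and their resonances are unknown. We show that they cannot shorten the lifespan.

Several classical tools are used. They are the comparison with a compressible viscous system \cite{KMN}, truncated expansions with initial layers \cite{Caf,Lac}, the $L^2$--$L^\infty$ method \cite{Guo,GJJ}, the averaging of fast oscillations \cite{Sch}, and the identities of \cite{LM} for the self-interaction of sound. On the flat torus, large sound waves in the low Mach number limit were controlled in \cite{Mas,Dan} by describing the resonances explicitly; see \cite{BMN} for rotating fluids. Our substitute is a summation of short-time Strichartz estimates, a device used for other purposes in \cite{BGT}.

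\subsection{Notations}

Vectors and $1$-forms are identified through $g$. The symmetric trace-free part of a $2$-tensor $S$ is $S^\circ$. We write $\Box=dd^*+d^*d\ge0$, so that $\Box=-\Delta$ on functions and $\Box=\nabla^*\nabla+\Ric$ on vector fields. The norm of $H^s$ is $\|\cdot\|_s=\|(1+\Box)^{s/2}\cdot\|_{L^2}$, and $H^\infty=\bigcap_sH^s$. The orthogonal projector onto all divergence-free fields of $L^2$ is $\Ler$. We set $c^2=(d+2)/d$.

For functions of $v\in\R^d$, let $|f|_m=\|\la v\ra^mf\|_{L^\infty}$ and $|f|_\nu=\|\nu^{1/2}f\|_{L^2}$, where $\nu$ is the collision frequency of (L2) below. The space $TM$ carries the Liouville measure, for which $\TT$ is skew-adjoint. On $TM$ we use the $L^2$ norm $\|\cdot\|$ and
\[
\|f\|_\nu=\|\nu^{1/2}f\|,\qquad \|f\|_{\infty,m}=\|\la v\ra^mf\|_{L^\infty},\qquad \|f\|_\XX=\|f\|+\|f\|_{\infty,m}.
\]

Let $OM$ be the bundle of orthonormal frames $e:\R^d\to T_xM$, and let $H_1,\dots,H_d$ be its standard horizontal vector fields. A function $f$ on $TM$ lifts to $\tilde f(e)(v)=f(x,ev)$. We denote by $\Sm$ the space of those $f$ for which $\tilde f$ is smooth on $OM$ with values in every weighted space $L^\infty_v$, and all the seminorms
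\[
\Big\|\sup_{e\in O_xM}\big|H_{i_1}\cdots H_{i_k}\tilde f(e)\big|_m\Big\|_{L^2\cap L^\infty(M)},\qquad k,m\ge0,
\]
are finite. It contains $C_c^\infty(TM)$.

A triple $U=(\varrho,u,\theta)$ of fields on $M$ is identified with the \emph{hydrodynamic} function
\[
U=\Big(\varrho+u\cdot v+\theta\,\frac{|v|^2-d}2\Big)\sqrt\mu,\qquad \|U\|^2=\int_M\Big(\varrho^2+|u|^2+\frac d2\theta^2\Big).
\]
These functions form a closed subspace $\HH$ of $L^2(TM)$. Its orthogonal projector is $\PP$, and $\PP^\perp=1-\PP$. The velocity component of $\PP f$ is written $u[f]$. Finally,
\[
\HH_0=\{U\in\HH:\ \dv u=0,\ \nabla(\varrho+\theta)=0\}.
\]
The orthogonal projector from $\HH$ onto $\HH_0$ is
\begin{equation}\label{eq:E0}
\EE_0U=\Big(\varrho-\frac d{d+2}\,p,\ \Ler u,\ \theta-\frac2{d+2}\,p\Big),
\end{equation}
where $p$ is $\varrho+\theta$, minus its mean value if $M$ is compact.

\subsection{Assumptions}

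The first geometric assumption is in force throughout.
\begin{enumerate}
\item[\textbf{(M)}] $M$ is connected, complete, without boundary and of bounded geometry: its injectivity radius is positive, and the curvature tensor and all its covariant derivatives are bounded.
\end{enumerate}
The second one is used only when we say so.
\begin{enumerate}
\item[\textbf{(G)}] Zero is not an accumulation point of the spectrum of $\Delta$ in $L^2(M)$.
\end{enumerate}
Both hold for every closed manifold and for hyperbolic spaces. On the collision operators, acting on functions of $v\in\R^d$, we always assume the following.
\begin{enumerate}
\item[\textbf{(L1)}] $L$ is self-adjoint in $L^2(\R^d)$ and commutes with $O(d)$. Its null space is spanned by $\sqrt\mu$, $v_i\sqrt\mu$ and $|v|^2\sqrt\mu$, and $\la Lf,f\ra\ge\lambda|\PP^\perp f|_\nu^2$ for some $\lambda>0$.
\item[\textbf{(L2)}] $L=\nu-K$, where $\nu$ is radial and comparable to $\la v\ra^\gamma$ for some $\gamma\in[0,1]$, and $K$ has a symmetric $O(d)$-invariant kernel $k$. For all $m\ge0$ and $\delta>0$ there is a bounded, compactly supported kernel $k_\delta$ with the same symmetries such that
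\[
\int|k-k_\delta|(v,v')\,\la v-v'\ra^m\,dv'\le\delta\,\nu(v).
\]
\item[\textbf{(B1)}] $\Gamma$ is symmetric, bilinear and commutes with $O(d)$. Moreover $\PP\Gamma=0$, and $2\Gamma(f,f)=L(f^2/\sqrt\mu)$ for $f\in\ker L$.
\item[\textbf{(B2)}] $|\nu^{-1}\Gamma(f,h)|_m\le C_m|f|_m|h|_m$ for all $m\ge0$, and $\|\nu^{-1/2}\Gamma(f,h)\|_{L^2}\le C|f|_\nu|h|_\nu$.
\end{enumerate}

\begin{exe}
These assumptions hold for hard spheres, hard disks, and hard or Maxwell potentials with angular cutoff. This is checked in Appendix \ref{sec:app}.
\end{exe}

\subsection{Main results}

With $\mathbf A=(v\otimes v)^\circ\sqrt\mu$ and $\mathbf B=\frac12(|v|^2-d-2)\,v\sqrt\mu$, the viscosity and the heat conductivity are the usual ones:
\[
\kappa_1=\frac{\sum_{i,j}\la L^{-1}\mathbf A_{ij},\mathbf A_{ij}\ra}{(d-1)(d+2)},\qquad
\kappa_2=\frac{2\sum_i\la L^{-1}\mathbf B_i,\mathbf B_i\ra}{d(d+2)}.
\]
Let $\GG_\eps=\eps^{-1}\TT+\eps^{-2}L$. Let $\mathcal S$ be the nonnegative self-adjoint operator on $\HH_0$, with domain $\HH_0\cap H^2$, given by
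\[
\mathcal S(\varrho,u,\theta)=\big(-\kappa_2\Delta\varrho,\ -2\kappa_1\Ler\dv\Def u,\ -\kappa_2\Delta\theta\big).
\]

\begin{theo}[\ttl{Convergence of the spectrum}]\label{thm:spec}
Assume \textup{(G)}. For $0<\eps\le1$,
\begin{equation}\label{eq:resolvent}
\big\|(1+\GG_\eps)^{-1}-(1+\mathcal S)^{-1}\EE_0\PP\big\|_{L^2(TM)\to L^2(TM)}\le C\eps.
\end{equation}
If $M$ is closed and $r>0$ is not an eigenvalue of $\mathcal S$, then for small $\eps$ the spectrum of $\GG_\eps$ in $\{|z|<r\}$ consists of eigenvalues. They converge to those of $\mathcal S$ in $[0,r)$, with multiplicities, at the rate $O(\eps)$.
\end{theo}

\begin{exe}
On the unit sphere $\mathbb S^2$ the shear eigenvalues tend to $\kappa_1(l(l+1)-2)$, $l\ge1$. The Hodge and Bochner models would give $\kappa_1l(l+1)$ and $\kappa_1(l(l+1)-1)$.
\end{exe}

The nonlinear limit is the Navier-Stokes-Fourier system for $\bar U=(\bar\varrho,\bar u,\bar\theta)\in\HH_0$:
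\begin{equation}\label{eq:NSF}
\begin{cases}
\partial_t\bar u+\Ler\nabla_{\bar u}\bar u=2\kappa_1\Ler\dv\Def\bar u,\\
\partial_t\bar\theta+\bar u\cdot\nabla\bar\theta=\kappa_2\Delta\bar\theta,\qquad \partial_t(\bar\varrho+\bar\theta)=0.
\end{cases}
\end{equation}
For data in $\HH_0\cap H^\infty$ it has a unique maximal solution in $C^\infty([0,T_*);H^\infty)$, and $T_*=\infty$ if $d=2$ (Lemma \ref{lem:energy}). We call $f_\ini$ \emph{well-prepared} if $\PP f_\ini\in\HH_0$. This puts no condition on $\PP^\perp f_\ini$.

\begin{theo}[\ttl{Hydrodynamic limit on a manifold}]\label{thm:main}
Let $m\ge d$ and $f^\eps_\ini=f_\ini+\eps g^\eps_\ini$, where $f_\ini\in\Sm$ and $(g^\eps_\ini)$ is bounded in $\Sm$. Suppose that $d\in\{2,3\}$, or that $f_\ini$ is well-prepared. Let $\bar U$ solve \eqref{eq:NSF} with $\bar U(0)=\EE_0\PP f_\ini$, and let $0<T<T_*$.
\begin{enumerate}
\item[\ttl{(1)}] \ttl{Existence and uniqueness.} There are $c_0,\eps_0>0$ such that, for $\eps\le\eps_0$, equation \eqref{eq:kin} has exactly one mild solution $f^\eps\in C([0,T];L^2(TM))$ with $\sup_t\|f^\eps(t)\|_{\infty,m}\le c_0/\eps$.
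\item[\ttl{(2)}] \ttl{Decomposition and convergence.} One has
\[
f^\eps=\bar U+f^\eps_{\rm wave}+f^\eps_{\rm kin}+f^\eps_{\rm err}.
\]
The acoustic part $f^\eps_{\rm wave}$ is hydrodynamic, orthogonal to $\HH_0$, and bounded in $\Sm$. There are $C,\lambda'>0$ and $\eta(\eps)\to0$ such that, on $[0,T]$,
\[
\|f^\eps_{\rm kin}(t)\|_\XX\le Ce^{-\lambda't/\eps^2},\qquad
\Big\|\int_0^tf^\eps_{\rm wave}\Big\|_\XX+\|f^\eps_{\rm err}(t)\|_\XX\le\eta(\eps).
\]
In particular $\|\Ler u[f^\eps(t)]-\bar u(t)\|_{L^2}\le\eta(\eps)$. For well-prepared data one also has $\|f^\eps_{\rm wave}(t)\|_\XX\le\eta(\eps)$.
\item[\ttl{(3)}] \ttl{Rate.} Under \textup{(G)} one can take $\eta(\eps)=C\eps$.
\end{enumerate}
\end{theo}

\begin{rem}
No smallness is required. The term $g^\eps_\ini$ allows for positive data such as the local Maxwellian with density $1+\eps\varrho$, velocity $\eps u$ and temperature $1+\eps\theta$, for any $(\varrho,u,\theta)\in H^\infty$. The threshold $\eps_0$ depends on $T$. Rough data, boundaries and non-cutoff kernels are not covered.
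\end{rem}

\begin{cor}[\ttl{Selection of the equation and of the solution}]\label{cor:sel}
\leavevmode
\begin{enumerate}
\item Suppose that, for every divergence-free $u_\ini\in C_c^\infty$, the limit of $u[f^\eps]$ with $f^\eps_\ini=u_\ini\cdot v\sqrt\mu$ solves \eqref{eq:family} for small times. Then $\kappa=\kappa_1$. Moreover $\sigma=1$, unless $\Ric\equiv0$ and all the models coincide.
\item On the hyperbolic plane of curvature $-1$, let $\Phi$ be harmonic with $\nabla\Phi\in L^2$, and let $f^\eps_\ini=\nabla\Phi\cdot v\sqrt\mu$. Then $u[f^\eps(t)]=e^{-2\kappa_1t}\nabla\Phi+O(\eps)$ in $L^2\cap L^\infty$, on every bounded time interval.
\end{enumerate}
\end{cor}

\subsection{Outline of the paper}

Section \ref{sec:detail} sets up the reduction and computes the reduced system. Theorem \ref{thm:spec} is proved in Section \ref{sec:spec}. Section \ref{sec:reduced} contains the uniform analysis of the reduced system. Section \ref{sec:proof} returns to the kinetic equation and proves Theorem \ref{thm:main} and Corollary \ref{cor:sel}.

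\section{Detailed description of the proofs}\label{sec:detail}

\subsection{The functional setting}

We use the following standard consequences of (M), see \cite{Shu}. The manifold has a uniformly locally finite cover by normal charts of a fixed radius, with a subordinate partition of unity. In these charts the metric, its inverse and the cutoff functions are bounded with all their derivatives. For integer $s\ge0$, the norm $\|\cdot\|_s$ is equivalent to the Sobolev norm defined by covariant derivatives. The Sobolev embeddings hold, as does the product estimate $\|a\otimes b\|_{H^s}\lesssim\|a\|_{L^\infty}\|b\|_{H^s}+\|a\|_{H^s}\|b\|_{L^\infty}$. In particular $\HH\cap\Sm=\HH\cap H^\infty$.

Let $K_\delta$ be the operator with kernel $k_\delta$. By (L2), Peetre's inequality and Schur's test, for given $m$ and $\delta$ we can choose it so that $K'=K-K_\delta$ satisfies
\begin{equation}\label{eq:split}
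|\nu^{-1}K'f|_m\le\delta|f|_m,\qquad \|\nu^{-1/2}K'f\|_{L^2}\le\delta|f|_\nu,\qquad \|K'f\|_{L^2}\le\delta\|\nu f\|_{L^2}.
\end{equation}
By (L1), $e^{-\tau L}\PP^\perp$ decays exponentially in $L^2$. Write Duhamel's formula with respect to $\nu$. The term containing $K'$ is absorbed by the first bound in \eqref{eq:split}, while $|K_\delta h|_m\lesssim\|h\|_{L^2}$. This gives $\lambda'>0$ such that
\begin{equation}\label{eq:decay}
|e^{-\tau L}\PP^\perp f|_m\le C_me^{-\lambda'\tau}|f|_m,\qquad |L^{-1}\PP^\perp f|_m\le C_m|f|_m\qquad(m\ge d).
\end{equation}

The flow of $\sum_iv_iH_i$ transports the frame $e$ in a parallel way along the geodesic with velocity $ev$. Hence $\widetilde{\TT f}=\sum_iv_iH_i\tilde f$. By isotropy, $L$ and $\Gamma$ act on the lifts in the variable $v$ alone. So $H_i$ commutes with $L$ and obeys the Leibniz rule on $\Gamma$. It follows that
\begin{equation}\label{eq:stable}
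\TT,\ \PP,\ L,\ L^{-1}\PP^\perp\text{ and }\Gamma\text{ are continuous on }\Sm,
\end{equation}
and that the operators $e^{\lambda'\tau}e^{-\tau L}\PP^\perp$, $\tau\ge0$, are equicontinuous on $\Sm$.

\subsection{Reduction of the problem}

Write $f=U+\eps h$ in \eqref{eq:kin}, with $U=\PP f$. To leading order the microscopic equation gives $h=L^{-1}(\Gamma(U,U)-\PP^\perp\TT U)$. The linear part of $U\mapsto U+\eps h$ is the first-order expansion of Kato's isomorphism used in \cite{GL}. Inserting it in the macroscopic equation leads to the \emph{reduced system}
\begin{equation}\label{eq:red}
\partial_tU+\frac1\eps\WW U+\Sigma(U)=0,\qquad \Sigma(U):=\DD U+\NN(U,U),
\end{equation}
where
\[
\WW U=\PP\TT U,\qquad \DD U=-\PP\TT L^{-1}\PP^\perp\TT U,\qquad \NN(U,V)=\PP\TT L^{-1}\Gamma(U,V).
\]

\begin{prop}[\ttl{The reduced operators}]\label{prop:red}
For $U=(\varrho,u,\theta)\in H^\infty$,
\begin{align*}
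\WW U&=\big(\dv u,\ \nabla(\varrho+\theta),\ \tfrac2d\dv u\big),\\
\DD U&=\big(0,\ -2\kappa_1\dv(\nabla u)^\circ,\ -c^2\kappa_2\Delta\theta\big),\\
\NN(U,U)&=\big(0,\ \dv(u\otimes u)^\circ,\ c^2\dv(\theta u)\big).
\end{align*}
\end{prop}

\begin{proof}
The velocity of a geodesic is parallel, so $\TT(u\cdot v)=\nabla_vu\cdot v$ and $\TT|v|=0$. Therefore
\[
\TT U=\Big(v\cdot\nabla(\varrho+\theta)+\frac{|v|^2}d\dv u\Big)\sqrt\mu+\mathbf A:\nabla u+\mathbf B\cdot\nabla\theta .
\]
Since $\PP\mathbf A=\PP\mathbf B=0$, this gives $\WW$. By (B1),
\[
L^{-1}\Gamma(U,U)=\tfrac12\mathbf A:(u\otimes u)+\theta\,\mathbf B\cdot u+\theta^2\mathbf C,
\]
where $\mathbf C$ is a radial function of $v$.

Scalars, vectors and symmetric trace-free tensors are inequivalent irreducible representations of $O(d)$. Thus the three types of terms are mutually orthogonal in $L^2_v$, and remain so after applying $L^{-1}$. On each type an invariant symmetric form is determined by its trace, whence
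\begin{gather*}
\la\mathbf A:S,\mathbf A:S'\ra=2S^\circ:S',\qquad \la L^{-1}\mathbf A:S,\mathbf A:S'\ra=2\kappa_1S^\circ:S',\\
\la\mathbf B\cdot a,\mathbf B\cdot a'\ra=\tfrac{d+2}2\,a\cdot a',\qquad \la L^{-1}\mathbf B\cdot a,\mathbf B\cdot a'\ra=\tfrac{d+2}2\,\kappa_2\,a\cdot a'.
\end{gather*}
As $\TT$ is skew-adjoint, we get for every $U'\in H^\infty$
\begin{align*}
\la\DD U,U'\ra&=\int_M\Big(2\kappa_1(\nabla u)^\circ:\nabla u'+\tfrac{d+2}2\kappa_2\nabla\theta\cdot\nabla\theta'\Big),\\
\la\NN(U,U),U'\ra&=-\int_M\Big((u\otimes u)^\circ:\nabla u'+\tfrac{d+2}2\,\theta\,u\cdot\nabla\theta'\Big).
\end{align*}
An integration by parts ends the proof.
\end{proof}

In particular $\DD\ge0$. The Ricci identity gives
\begin{equation}\label{eq:weitz}
-2\dv(\nabla u)^\circ=\Box u-\big(1-\tfrac2d\big)\nabla\dv u-2\Ric u.
\end{equation}
By \eqref{eq:E0}, $\mathcal S$ is the restriction of $\EE_0\DD$ to $\HH_0$, and \eqref{eq:NSF} reads $\partial_t\bar U+\EE_0\Sigma(\bar U)=0$.

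\subsection{The acoustic projectors}

Since $M$ is complete, $\WW$ is skew-adjoint on $\HH$. It commutes with $\Box$, and its kernel is $\HH_0$. The orthogonal complement $\HH_0^\perp$ in $\HH$ consists of the triples
\begin{equation}\label{eq:Z}
Z=\Big(\frac d{d+2}\,p,\ a,\ \frac2{d+2}\,p\Big),\qquad \Ler a=0,
\end{equation}
with $p$ of mean zero if $M$ is compact. On this space $\WW$ acts by $(p,a)\mapsto(c^2\dv a,\nabla p)$, so that $\WW^2=-c^2\Box$.

For $\alpha\ge0$, let $\EE_\alpha$ be the spectral projector of $|\WW|$ on $[0,\alpha]$. It is orthogonal in every $H^s$, and $\EE_\alpha\to\EE_0$ strongly as $\alpha\to0$. The operators $d^*d$ on functions and $dd^*$ on $1$-forms have the same nonzero spectrum. Under (G), it follows that $\EE_\beta=\EE_0$ for some $\beta\in(0,1]$, and that $\WW^{-1}$ is bounded from $\HH_0^\perp\cap H^s$ to $H^{s+1}$.

\subsection{Summary of the proof}

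We proceed from the fluid equation to the kinetic one in two stages. We first compare \eqref{eq:red} with \eqref{eq:NSF}, and obtain bounds on $[0,T]$ that are uniform in $\eps$. We then use the solution of \eqref{eq:red}, which already contains the sound waves, as the first term of an expansion for \eqref{eq:kin}. Because $\eps^{-1}\WW$ is never inverted in the second stage, the expansion meets no small divisors and can be pushed to any order.

\section{Spectral analysis of the linearized operator}\label{sec:spec}

The operators $\TT$ and $\nu$ commute, so $\eps\TT+\nu$ is normal on the intersection of their domains. By \eqref{eq:split}, $K$ is relatively bounded with respect to it, with relative bound zero. Together with (L1), this shows that $\GG_\eps$ is maximal accretive.

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Let $q\in L^2(TM)$ and set
\[
U=(1+\mathcal S)^{-1}\EE_0\PP q,\qquad h=-L^{-1}\TT U,\qquad \Pi=\WW^{-1}(\PP q-U-\DD U).
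\]
These are well defined because $\PP\TT U=\WW U=0$ and $\EE_0(\PP q-U-\DD U)=0$. By \eqref{eq:weitz} and (G), $\|U\|_2+\|\Pi\|_1\lesssim\|q\|$. Hence $w=\Pi+h$ is in the domain of $\GG_\eps$, and $\|w\|+\|\TT w\|\lesssim\|q\|$.

Since $\TT U+Lh=0$ and $\PP\TT w=\WW\Pi+\DD U=\PP q-U$, the function $r=U+\eps w-(1+\GG_\eps)^{-1}q$ solves
\[
(1+\GG_\eps)r=\eps w+\PP^\perp(\TT w-q).
\]
Taking the inner product with $r$ gives
\[
\|r\|^2+\lambda\eps^{-2}\|\PP^\perp r\|_\nu^2\lesssim\|q\|\big(\eps\|r\|+\|\PP^\perp r\|_\nu\big).
\]
Thus $\|r\|\lesssim\eps\|q\|$, which proves \eqref{eq:resolvent}.

If $M$ is closed, the limit operator in \eqref{eq:resolvent} is compact and self-adjoint. Under a perturbation of norm $O(\eps)$, its spectrum moves by $O(\eps)$ and each nonzero eigenvalue keeps its total multiplicity \cite[Chapter IV, \S3]{Kato}. The map $z\mapsto z^{-1}-1$ transfers this to $\GG_\eps$.
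\end{proof}

\section{Properties of the reduced system}\label{sec:reduced}

\subsection{Energy estimates}

\begin{lem}[\ttl{Cauchy theory}]\label{lem:energy}
Let $\EE$ be the identity or one of the $\EE_\alpha$, and let $s\ge0$ be an integer. The constants below do not depend on $\eps$ or $\EE$.
\begin{enumerate}
\item For $U(0)\in\EE H^\infty$, the equation $\partial_tU+\eps^{-1}\WW U+\EE\Sigma(U)=0$ has a unique maximal solution, smooth with values in $\EE H^\infty$, and
\begin{equation}\label{eq:Hs}
\frac d{dt}\|U\|_s^2+c_1\|(u,\theta)\|_{s+1}^2\le C_s\|U\|_s^2+C_s\|(u\otimes u,\theta u)\|_{H^s}^2.
\end{equation}
As long as $t+\int_0^t\|(u,\theta)\|_{L^\infty}^2$ is bounded, the solution can be continued and $\|U(t)\|_s$ is controlled by this bound and $\|U(0)\|_s$. If $d=2$ and $\EE=\EE_0$, the solution is global.
\item Let $V,G\in C([0,T];H^\infty)$ with $G=\EE G$. The linear equation
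\[
\partial_tU+\eps^{-1}\WW U+\EE\big(\DD U+\NN(V,U)\big)=G
\]
is well-posed in $\EE H^\infty$, and $\sup_t\|U\|_s\le C(\|U(0)\|_s+\|G\|_{L^2_tH^s})$. Here $C$ depends only on $s$, $T$ and $\sup_t\|V\|_{s+d}$.
\end{enumerate}
\end{lem}

\begin{proof}
In $H^s$, the operator $\WW$ is skew-adjoint and $\EE$ is an orthogonal projector. By \eqref{eq:weitz},
\begin{equation}\label{eq:garding}
\la\DD U,U\ra_s\ge c_1\|(u,\theta)\|_{s+1}^2-C_s\|U\|_s^2.
\end{equation}
The density component of $\NN$ vanishes and its other components are divergences. Hence
\[
|\la\NN(U,U),U\ra_s|\lesssim\|(u\otimes u,\theta u)\|_{H^s}\|(u,\theta)\|_{s+1},\qquad
|\la\NN(V,U),U\ra_s|\lesssim\|V\|_{s+d}\|U\|_s\|(u,\theta)\|_{s+1}.
\]
This proves \eqref{eq:Hs} and the estimate in (2), which also gives uniqueness. By the product estimate, the right-hand side of \eqref{eq:Hs} is at most $C_s(1+\|(u,\theta)\|_{L^\infty}^2)\|U\|_s^2$, and the continuation criterion follows.

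For existence, apply the projectors $\mathbf 1_{\{\Box\le n\}}$, which commute with $\WW$ and $\EE$. The resulting ordinary differential equations obey the same estimates. Their solutions form a Cauchy sequence in $L^2$, and hence in every $H^s$.

If $\EE=\EE_0$, then $\la\NN(U,U),U\ra=0$, so $(u,\theta)$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$. In dimension two, Ladyzhenskaya's inequality and \eqref{eq:Hs} with $s=1$ then bound it in $L^2_tH^2\subset L^2_tL^\infty$.
\end{proof}

\subsection{Averaging of the sound waves}

From now on $U=U^\eps$ is the solution of \eqref{eq:red} with $U(0)=U_\ini:=\PP f_\ini$, and $\bar U$, $T$ are as in Theorem \ref{thm:main}. Given $\Lambda>0$, let $T_\eps\le T$ be the largest time such that $U$ exists on $[0,T_\eps]$ and
\begin{equation}\label{eq:boot}
\int_0^{T_\eps}\|(u,\theta)\|_{L^\infty}^2\,dt\le\Lambda.
\end{equation}
We write $O_\Lambda(b)$ for a field whose $H^s$ norm on $[0,T_\eps]$ is at most $C_{\Lambda,s}\,b$ for every $s$, or for a number bounded by $C_\Lambda b$. By Lemma \ref{lem:energy}, $U=O_\Lambda(1)$.

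\begin{lem}[\ttl{Averaging}]\label{lem:average}
For fixed $\Lambda$ and $s$, the quantity
\begin{equation}\label{eq:average}
\sup_{t\le T_\eps}\Big(\|\EE_0U(t)-\bar U(t)\|_s+\Big\|\int_0^t(1-\EE_0)U\Big\|_s\Big)
\end{equation}
tends to zero with $\eps$, and it is $O(\eps)$ under \textup{(G)}. For well-prepared data, the same is true of $\sup_{t\le T_\eps}\|U(t)-\bar U(t)\|_s$.
\end{lem}

\begin{proof}
The function
\[
\omega(\alpha)=\|(\EE_\alpha-\EE_0)U_\ini\|_s+\|(\EE_\alpha-\EE_0)\Sigma(\bar U)\|_{L^2(0,T;H^s)}
\]
is nondecreasing and tends to zero as $\alpha\to0$. Let $0\le\alpha<\beta\le1$ with $\eps\le\beta$, and split
\[
U=Y+R+Z,\qquad Y=\EE_\alpha U,\quad R=(\EE_\beta-\EE_\alpha)U,\quad Z=(1-\EE_\beta)U.
\]

\step{1}{A normal form}
Put $Z_1=\WW^{-1}Z=O_\Lambda(1/\beta)$. From \eqref{eq:red},
\begin{equation}\label{eq:osc}
\eps\partial_tY=O_\Lambda(\alpha+\eps),\qquad \eps\partial_tZ_1=-Z+O_\Lambda(\eps/\beta).
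\end{equation}
Write $Z$ as in \eqref{eq:Z}. Then $\eps\partial_tp=-c^2\dv a+O_\Lambda(\eps)$ and $\eps\partial_ta=-\nabla p+O_\Lambda(\eps)$. The form $a$ is closed, so $\nabla_aa=\frac12\nabla|a|^2$ and
\[
\NN(Z,Z)=\Big(0,\ a\dv a+\big(\tfrac12-\tfrac1d\big)\nabla|a|^2,\ \tfrac2d\dv(pa)\Big).
\]
Define
\[
G=\DD Z_1+2\NN(Y,Z_1)+\Big(0,\ \frac{pa}{c^2},\ \frac{p^2+c^2|a|^2}{d+2}\Big),\qquad
\psi=\Big(\frac12-\frac1d\Big)|a|^2-\frac{p^2}{2c^2}.
\]
Then $G=O_\Lambda(1/\beta)$, and differentiating it gives
\begin{equation}\label{eq:normal}
\DD Z+2\NN(Y,Z)+\NN(Z,Z)=-\eps\partial_tG+\WW(\psi,0,0)+O_\Lambda\Big(\frac{\alpha+\eps}\beta\Big).
\end{equation}

\step{2}{Comparison with $\bar U$}
The left-hand side of \eqref{eq:normal} differs from $\Sigma(U)-\Sigma(Y)$ by $\DD R+\NN(2U-R,R)$, whose $H^s$ norm is at most $C_{\Lambda,s}\|R\|_{s+2}$. Set $\widetilde Y=Y-\eps\EE_\alpha G$. Since $\|\WW\EE_\alpha\|\le\alpha$, we obtain
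\[
\big\|\partial_t\widetilde Y+\eps^{-1}\WW\widetilde Y+\EE_\alpha\Sigma(\widetilde Y)\big\|_s\le C_{\Lambda,s}\Big(\frac{\alpha+\eps}\beta+\|R\|_{s+2}\Big).
\]
For $\bar U$, the same expression equals $(\EE_\alpha-\EE_0)\Sigma(\bar U)$. We apply Lemma \ref{lem:energy}(2) to $\widetilde Y-\bar U$, with $V=\widetilde Y+\bar U=O_\Lambda(1)$, and find
\[
\sup_{t\le T_\eps}\|Y-\bar U\|_s\le C_{\Lambda,s}\,b,\qquad b:=\frac{\alpha+\eps}\beta+\|R\|_{L^2(0,T_\eps;H^{s+2})}+\omega(\alpha).
\]
Now $\EE_0U-\bar U=\EE_0(Y-\bar U)$ and $(1-\EE_0)U=(1-\EE_0)(Y-\bar U)+R+Z$. Also $\int_0^tZ=O_\Lambda(\eps/\beta)$ by \eqref{eq:osc}. Hence \eqref{eq:average} is at most $C_{\Lambda,s}\,b$.

\step{3}{Choice of $\alpha$ and $\beta$}
Under (G), take $\alpha=0$ and $\beta$ such that $\EE_\beta=\EE_0$. Then $b=\eps/\beta$.

In general, fix an integer $n\ge2$ and let $\eps\le n^{-n}$. The $n$ bands $(n^{-j-1},n^{-j}]$, $1\le j\le n$, are disjoint. By orthogonality, one of them, taken as $(\alpha,\beta]$, gives $\|R\|_{L^2_tH^{s+2}}\le C_{\Lambda,s}n^{-1/2}$. For this choice $b\le C_{\Lambda,s}n^{-1/2}+\eps n^n+\omega(1/n)$. Let $\eps\to0$ and then $n\to\infty$.

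\step{4}{Well-prepared data}
Here $\bar U(0)=U_\ini$. The field $\bar U-\eps\WW^{-1}(1-\EE_\beta)\Sigma(\bar U)$ solves \eqref{eq:red} up to $(\EE_\beta-\EE_0)\Sigma(\bar U)+O_\Lambda(\eps/\beta)$. Lemma \ref{lem:energy}(2) gives $\|U-\bar U\|_s\le C_{\Lambda,s}(\eps/\beta+\omega(\beta))$. Take $\beta=\sqrt\eps$ in general, and $\beta$ as in Step 3 under (G).
\end{proof}

\subsection{Uniform bounds on the lifespan of the fluid solution}

The next lemma says that, on average over one acoustic time, three-dimensional sound waves obey the two-dimensional Sobolev inequality.

\begin{lem}[\ttl{Short-time Strichartz estimate}]\label{lem:strichartz}
Let $d\in\{2,3\}$ and $k\in\{0,1\}$. For $Z_0\in\HH_0^\perp\cap H^\infty$,
\[
\|e^{-\tau\WW}Z_0\|_{L^4_\tau(0,1;W^{k,4}(M))}\le C\|Z_0\|_{k+1/2}.
\]
\end{lem}

\begin{proof}
Let $(\chi_j)$ be the partition of unity of Section \ref{sec:detail}, and let $\chi_j'$ be uniformly smooth cutoffs in the same charts, equal to $1$ near the support of $\chi_j$. In coordinates,
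\begin{equation}\label{eq:local}
\sum_j\|\chi_j'Z\|_{H^s(\R^d)}^2\lesssim\|Z\|_s^2
\end{equation}
for integers $s\ge0$, and hence for all $s\ge0$ by interpolation. The function $Z(\tau)=e^{-\tau\WW}Z_0$ has constant $H^s$ norms. For $d=2$ the lemma therefore follows from $H^{1/2}(\R^2)\subset L^4$.

For $d=3$ we use the following result of \cite{MSS,Smi}. Suppose that $a^{il}(x)$ is symmetric, uniformly elliptic and bounded with all its derivatives on $\R^3$, and that $\partial_\tau^2z-a^{il}\partial_i\partial_lz=F$. Then
\begin{equation}\label{eq:str}
\|z\|_{L^4((0,1)\times\R^3)}\le C\big(\|z(0)\|_{H^{1/2}}+\|\partial_\tau z(0)\|_{H^{-1/2}}+\|F\|_{L^1(0,1;H^{-1/2})}\big),
\end{equation}
where $C$ depends only on the ellipticity constant and on finitely many of these bounds.

We have $\partial_\tau^2Z+c^2\Box Z=0$. In each chart, $\Box$ equals $-g^{il}\partial_i\partial_l$ plus a matrix of first-order operators. Extend $g^{il}$ to $\R^3$ with bounds uniform in $j$, and let $z_j$ collect the coordinate derivatives of order at most $k$ of $\chi_jZ$. Both $\partial_\tau z_j$ and $F_j=(\partial_\tau^2-c^2g^{il}\partial_i\partial_l)z_j$ are obtained from $\chi_j'Z$ by differential operators in $x$ of order at most $k+1$, with uniformly smooth coefficients. By \eqref{eq:str} and \eqref{eq:local}, $\sum_j\|z_j\|_{L^4}^2\lesssim\|Z_0\|_{k+1/2}^2$. We conclude using the bounded overlap of the charts and $\ell^2\subset\ell^4$.
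\end{proof}

\begin{prop}[\ttl{Uniform bounds}]\label{prop:uniform}
Suppose that $d\in\{2,3\}$, or that $f_\ini$ is well-prepared. There is $\Lambda$ such that $T_\eps=T$ for all small $\eps$. Consequently $U^\eps$ is bounded in $C([0,T];H^s)$ for every $s$, and Lemma \ref{lem:average} holds on $[0,T]$.
\end{prop}

\begin{proof}
It suffices to bound the integral in \eqref{eq:boot} by a constant $\Lambda_0$ independent of $\Lambda$, for all $\eps\le\eps_0(\Lambda)$. The choice $\Lambda=\Lambda_0+1$ and Lemma \ref{lem:energy} then give $T_\eps=T$. For well-prepared data such a bound follows at once from Lemma \ref{lem:average}.

Let $d\le3$. In this proof $C$ denotes constants \emph{independent of $\Lambda$}, and $\eps$ is small depending on $\Lambda$. We now set $Y=\EE_0U$ and $Z=U-Y$. By Lemma \ref{lem:average}, $\|Y\|_3\le C$, so $\|Y\|_{W^{1,\infty}}\le C$. By \eqref{eq:Z}, the density component of $Z$ is a multiple of its temperature component. Therefore
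\begin{equation}\label{eq:Zbound}
\|Z\|_k\le\|U\|_k,\qquad \|Z\|_k\le C\big(1+\|(u,\theta)\|_k\big),\qquad k=0,1,2.
\end{equation}

\step{1}{The $L^2$ estimate}
By Proposition \ref{prop:red} and an integration by parts,
\begin{equation}\label{eq:L2}
\frac12\frac d{dt}\|U\|^2+\la\DD U,U\ra=-\int_M\Big(\frac{c^2}2|u|^2+\frac{d+2}4\theta^2\Big)\dv u.
\end{equation}
Let $p=\varrho+\theta$. Up to $O_\Lambda(\eps)$, we have $\eps\partial_tp=-c^2\dv u$, $\eps\partial_tu=-\nabla p$ and $\eps\partial_t\theta=-\frac2d\dv u$. Hence the right-hand side of \eqref{eq:L2} equals $\eps J'(t)+O_\Lambda(\eps)$, where
\[
J=\int_M\Big(\frac12p|u|^2+\frac{p^3}{6c^2}+\frac{d(d+2)}{24}\theta^3\Big)=O_\Lambda(1).
\]
We integrate in time and use first $\DD\ge0$, then \eqref{eq:garding} and \eqref{eq:Zbound}. This yields
\begin{equation}\label{eq:leray}
\sup_{t\le T_\eps}\|U\|^2+\int_0^{T_\eps}\|Z\|_1^2\,dt\le C.
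\end{equation}

\step{2}{Summation over acoustic times}
Let $I=[n\eps,(n+1)\eps]\subset[0,T_\eps]$. On $I$, Duhamel's formula gives
\[
Z(t)=e^{-(t-n\eps)\WW/\eps}Z(n\eps)+O_\Lambda(\eps).
\]
In particular each norm $\|Z(t)\|_s$ varies by $O_\Lambda(\eps)$ on $I$. By the Cauchy-Schwarz inequality and Lemma \ref{lem:strichartz},
\begin{align*}
\int_I\|Z\|_{L^4}^2\|Z\|_{W^{1,4}}^2
&\le C\eps\,\|Z(n\eps)\|_{1/2}^2\|Z(n\eps)\|_{3/2}^2+O_\Lambda(\eps^2)\\
&\le C\int_I\|Z\|_{1/2}^2\|Z\|_{3/2}^2+O_\Lambda(\eps^2).
\end{align*}
The interval $[0,t]$ consists of at most $T/\eps$ such intervals and a leftover piece contributing $O_\Lambda(\eps)$. Since $\|Z\|_{1/2}^2\|Z\|_{3/2}^2\le\|Z\|_0\|Z\|_1^2\|Z\|_2$, we deduce from \eqref{eq:leray} that
\begin{equation}\label{eq:lady}
\int_0^t\|Z\|_{L^4}^2\|Z\|_{W^{1,4}}^2\le1+C\int_0^t\|Z\|_1^2\|Z\|_2,\qquad t\le T_\eps.
\end{equation}

\step{3}{The $H^1$ estimate}
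The bound on $Y$ gives
\[
\|(u\otimes u,\theta u)\|_{H^1}\le C\big(1+\|Z\|_1+\|Z\|_{L^4}\|Z\|_{W^{1,4}}\big).
\]
Integrate \eqref{eq:Hs} with $s=1$, and use \eqref{eq:lady}, \eqref{eq:Zbound} and Young's inequality:
\[
\|U(t)\|_1^2+\frac{c_1}2\int_0^t\|(u,\theta)\|_2^2\le C+C\int_0^t\big(1+\|Z\|_1^2\big)\|U\|_1^2.
\]
By \eqref{eq:leray} and Gronwall's lemma, $\int_0^{T_\eps}\|(u,\theta)\|_2^2\le C$. As $H^2\subset L^\infty$ for $d\le3$, this is the required bound.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The approximate solution}

Equation \eqref{eq:kin} reads $\mathcal E(f^\eps)=0$, where
\[
\mathcal E(f)=\eps^2\partial_tf+\eps\TT f+Lf-\eps\Gamma(f,f).
\]

\begin{prop}[\ttl{Approximation to any order}]\label{prop:app}
For every $N\ge1$ and small $\eps$, there is $f_\app\in C^1([0,T];\Sm)$ with $f_\app(0)=f_\ini^\eps$ such that, in $\Sm$ and uniformly on $[0,T]$,
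\[
f_\app=U^\eps+e^{-tL/\eps^2}\PP^\perp f_\ini+O(\eps),\qquad \mathcal E(f_\app)=O(\eps^{N+1}).
\]
\end{prop}

\begin{proof}
All the terms below may depend on $\eps$. Call a family $h(t)$ \emph{regular} if $(\eps\partial_t)^kh$ is bounded in $\Sm$ for every $k$, uniformly in $t$ and $\eps$. Call it a \emph{layer} if $e^{at/\eps^2}h(t)$ is uniformly bounded in $\Sm$ for some $a>0$.

We construct regular families $f_j=U_j+h_j$, with $U_j=\PP f_j$, and layers $\ell_j$. Starting from $h_0=0$ and $\ell_{-1}=0$, we require for $j\ge0$
\begin{gather}
Lh_{j+1}=-\eps\partial_th_j-\PP^\perp\TT f_j+\sum_{a+b=j}\Gamma(f_a,f_b),\label{eq:ha}\\
\partial_tU_j+\eps^{-1}\WW U_j+\PP\TT h_{j+1}=0,\label{eq:hb}\\
\eps^2\partial_t\ell_j+L\ell_j=-\TT\ell_{j-1}+\sum_{a+b=j-1}\Gamma(2f_a+\ell_a,\ell_b),\label{eq:hc}
\end{gather}
together with $(f_j+\ell_j)(0)=q_j$. Here $q_0=f_\ini$, $q_1=g^\eps_\ini$, and $q_j=0$ for $j\ge2$.

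For $j=0$, equations \eqref{eq:ha}--\eqref{eq:hb} are the reduced system. We take $U_0=U^\eps$, which is regular by Proposition \ref{prop:uniform} and \eqref{eq:red}, and $\ell_0=e^{-tL/\eps^2}\PP^\perp f_\ini$. Then $h_1$ is regular by \eqref{eq:stable}.

Let $j\ge1$, and suppose that $h_j$ and all terms of lower index are known. The right-hand side of \eqref{eq:hc} is a layer. Set
\[
\PP\ell_j(t)=\eps^{-2}\int_t^T\PP\TT\ell_{j-1},
\]
and define $\PP^\perp\ell_j$ by Duhamel's formula, with initial value $\PP^\perp q_j-h_j(0)$. By \eqref{eq:decay}, $\ell_j$ is a layer, and it solves \eqref{eq:hc}. Inserting \eqref{eq:ha} into \eqref{eq:hb} gives
\[
\partial_tU_j+\eps^{-1}\WW U_j+\DD U_j+2\NN(U_0,U_j)=G_j,\qquad U_j(0)=\PP q_j-\PP\ell_j(0),
\]
where $G_j$ is a known regular hydrodynamic family. By Lemma \ref{lem:energy}(2), $U_j$ is bounded in $H^\infty$, and the equation then shows that it is regular. Finally \eqref{eq:ha} defines a regular $h_{j+1}$.

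Let $f_\app=\sum_{j=0}^N\eps^j(f_j+\ell_j)$. Expand $\mathcal E(f_\app)$, counting $\eps\partial_th_j$ and $\eps^2\partial_t\ell_j$ as terms of size one. After the cancellations \eqref{eq:ha}--\eqref{eq:hc}, only finitely many terms are left. Each is the product of a bounded family in $\Sm$ and a power $\eps^k$ with $k\ge N+1$.
\end{proof}

\subsection{Uniform estimates along geodesics}

The collision frequency is constant along the geodesic flow. For $z\in TM$, set
\[
\II h(t,z)=\int_0^{t/\eps^2}e^{-\nu s}\,h\big(t-\eps^2s,\phi_{-\eps s}z\big)\,ds.
\]
A \emph{mild solution} of $\eps^2\partial_tr+\eps\TT r+Lr=S$ is a function such that
\begin{equation}\label{eq:mild}
r=e^{-\nu t/\eps^2}r(0)\circ\phi_{-t/\eps}+\II(Kr+S).
\end{equation}
Write $[h]=\sup_t\|h(t)\|_{\infty,m}$, the supremum being taken over the time interval considered. Then $[\II h]\le[\nu^{-1}h]$.

\begin{lem}[\ttl{Local solutions}]\label{lem:localsol}
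There are $c_0,\tau_0>0$ with the following property. If $f(0)\in L^2$ and $2\|f(0)\|_{\infty,m}\le c_0/\eps$, then \eqref{eq:kin} has a mild solution on $[0,\tau_0\eps^2]$ with
\[
[f]\le2\|f(0)\|_{\infty,m},\qquad f\in C_tL^2,\qquad \|f\|_\nu\in L^2_t.
\]
On any time interval, mild solutions with $[f]\le c_0/\eps$ are determined by their data.
\end{lem}

\begin{proof}
On $[0,\tau_0\eps^2]$, \eqref{eq:split} and (B2) give
\[
[\II Kh]\le(\delta+C_\delta\tau_0)[h],\qquad [\eps\II\Gamma(f,h)]\le C\eps[f][h].
\]
Choose $\delta$, then $\tau_0$ and $c_0$, small. The right-hand side of \eqref{eq:mild}, with $S=\eps\Gamma(f,f)$, is then a contraction on $\{[f]\le c_0/\eps\}$ and preserves $\{[f]\le2\|f(0)\|_{\infty,m}\}$.

Let $\mathsf N(h)=\sup_t\|h\|+\eps^{-1}\|\nu^{1/2}h\|_{L^2_tL^2}$. The energy estimate for $\eps^2\partial_t+\eps\TT+\nu$ gives $\mathsf N(\II h)\lesssim\eps^{-1}\|\nu^{-1/2}h\|_{L^2_tL^2}$. Since $m\ge d$, we have $|f|_\nu\lesssim|f|_m$. Thus
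\[
\mathsf N\big(\II Kh+\eps\II\Gamma(f,h)\big)\lesssim\big(\delta+C_\delta\tau_0^{1/2}+\eps[f]\big)\mathsf N(h),
\]
and the iterates also converge for $\mathsf N$.
\end{proof}

\begin{lem}[\ttl{From $L^2$ to $L^\infty$}]\label{lem:infty}
For small $\eps$, every solution of \eqref{eq:mild} with $r(0)=0$ and $[r]<\infty$ satisfies
\[
[r]\le C[\nu^{-1}S]+C\eps^{-d/2}\sup_t\|r(t)\|,
\]
with $C$ independent of $\eps$ and of the time interval.
\end{lem}

\begin{proof}
We follow the double iteration of \cite{Guo,GJJ}. One has $r=\II S+\II K\II S+(\II K)^2r$. By \eqref{eq:split}, $\II K$ is bounded for $[\cdot]$, and $\II(K-K_\delta)$ has norm at most $\delta$. Fixing $\delta$ small, we get
\begin{equation}\label{eq:double}
[r]\le C[\nu^{-1}S]+C[K_\delta\II K_\delta r].
\end{equation}
Let $k_\delta$ be supported in $\{|v|,|v'|\le n\}$, let $\nu_0=\inf\nu$, and put $\zeta(t,y)=\int_{|v|\le n}|r(t,y,v)|\,dv$. Then
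\[
|K_\delta\II K_\delta r|(t,x,v)\le C\,\mathbf 1_{|v|\le n}\int_0^{t/\eps^2}e^{-\nu_0s}\int_{|v'|\le n}\zeta\big(t-\eps^2s,\exp_x(-\eps sv')\big)\,dv'\,ds.
\]
For $a\in(0,1)$, the values $s\notin[a,1/a]$ contribute at most $Ca[r]$. We fix $a$ so that this can be absorbed in \eqref{eq:double}.

Now let $s\in[a,1/a]$ and let $\eps n/a$ be small. By (M), the map $v'\mapsto\exp_x(-\eps sv')$ is injective on $\{|v'|\le n\}$ and its Jacobian is at least $\frac12(\eps a)^d$, uniformly in $x$. By the Cauchy-Schwarz inequality, the inner integral is at most
\[
C\eps^{-d/2}\sup_t\|\zeta(t)\|_{L^2(M)}\le C\eps^{-d/2}\sup_t\|r(t)\|.\qedhere
\]
\end{proof}

\subsection{Existence, uniqueness and convergence}

Take $N=d+2$ in Proposition \ref{prop:app}, and let $A$ be a bound for $[f_\app]$ on $[0,T]$ that is independent of $\eps$. Suppose that $f=f^\eps$ has been constructed on $[0,t_0]$ with $[f]\le A+1$; this is true for $t_0=0$. For small $\eps$, Lemma \ref{lem:localsol} extends it to $[0,t_1]$, where $t_1=\min(T,t_0+\tau_0\eps^2)$, with $[f]\le2(A+1)$.

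The remainder $r=f-f_\app$ vanishes at $t=0$ and solves
\[
\eps^2\partial_tr+\eps\TT r+Lr=\eps\Gamma(f+f_\app,r)-\mathcal E(f_\app).
\]
The energy identity holds for $r$, as one sees by multiplying by $\mathbf 1_{|v|\le n}$, which commutes with $\TT$, and letting $n\to\infty$. By (L1), (B2) and $\PP\Gamma=0$,
\[
\frac12\frac d{dt}\|r\|^2+\frac\lambda{\eps^2}\|\PP^\perp r\|_\nu^2\le\frac C\eps\|r\|_\nu\|\PP^\perp r\|_\nu+C\eps^{N-1}\|r\|.
\]
Since $\|r\|_\nu\le C\|r\|+\|\PP^\perp r\|_\nu$, this gives $\frac d{dt}\|r\|^2\le C\|r\|^2+C\eps^{2N-2}$ for small $\eps$. Hence $\|r\|\le C\eps^{d+1}$ on $[0,t_1]$. Lemma \ref{lem:infty} and (B2) then yield
\[
[r]\le C\eps[r]+C\eps^{N+1}+C\eps^{d/2+1}.
\]
So $\sup_{t\le t_1}\|r\|_\XX\le C\eps^2$, with $C$ independent of $t_0$ and $\eps$. For small $\eps$ we recover $[f]\le A+1$ on $[0,t_1]$, and we reach $T$ in finitely many steps. Uniqueness is part of Lemma \ref{lem:localsol}. This proves (1).

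Now set
\[
f^\eps_{\rm kin}=e^{-tL/\eps^2}\PP^\perp f_\ini,\qquad f^\eps_{\rm wave}=(1-\EE_0)U^\eps.
\]
By Proposition \ref{prop:app}, $f^\eps_{\rm err}=\EE_0U^\eps-\bar U+O(\eps)$ in $\XX$. On hydrodynamic functions $\|\cdot\|_\XX\lesssim\|\cdot\|_d$. Points (2) and (3) therefore follow from \eqref{eq:decay}, Proposition \ref{prop:uniform} and Lemma \ref{lem:average}. For the statement on $\Ler u[f^\eps]$, note that $\PP f^\eps_{\rm kin}=0$ and $\Ler u[f^\eps_{\rm wave}]=0$. \qed

\subsection{Proof of Corollary \ref{cor:sel}}

In both cases the data are well-prepared, so $u[f^\eps]\to\bar u$.

\step{1}{The viscosity operator}
Test \eqref{eq:family} and \eqref{eq:NSF} against $u=u_\ini$ at $t=0$ and subtract. For all divergence-free $u\in C^\infty_c$ we get
\[
(\kappa-\kappa_1)\|\nabla u\|_{L^2}^2=(\kappa\sigma-\kappa_1)\int_M\Ric(u,u).
\]
In normal coordinates at a point $x_0$, take $u_n=n^{-1}d^*\big(\chi\sin(nx^2)\,dx^1\wedge dx^2\big)$, where $\chi\not\equiv0$ is a cutoff with small support. Then $\dv u_n=0$ and $u_n=\chi\cos(nx^2)\,e+O(1/n)$, where $e$ is a smooth field with $e(x_0)=\pm\partial_1$. So $\|\nabla u_n\|_{L^2}\to\infty$ while $\|u_n\|_{L^2}$ stays bounded, which forces $\kappa=\kappa_1$.

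If $\Ric\not\equiv0$, choose $x_0$ and the coordinates so that $\Ric(\partial_1,\partial_1)\ne0$ at $x_0$. Then $\int_M\Ric(u_n,u_n)\ne0$ for large $n$, and therefore $\sigma=1$.

\step{2}{The hyperbolic plane}
The field $h=\nabla\Phi$ is closed, divergence-free and square integrable. Hence $\Box h=0$, $h\in H^\infty$ and $\Ler h=h$. Moreover $\Ler\nabla_hh=\frac12\Ler\nabla|h|^2=0$, and $2\dv\Def h=-2h$ by \eqref{eq:weitz}. The solution of \eqref{eq:NSF} is thus $\bar u=e^{-2\kappa_1t}h$, with $\bar\varrho=\bar\theta=0$. Assumption (G) holds because the spectrum of $-\Delta$ is $[\frac14,\infty)$, and Theorem \ref{thm:main} gives the claim. \qed

\appendix

\section{About Assumptions (L1)--(L2) and (B1)--(B2)}\label{sec:app}

The facts below go back to Grad \cite{Grad}. We recall the arguments, since they are usually written for $d=3$. Let $0\le\gamma\le1$, let $b$ be even, bounded and positive almost everywhere, and set
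\[
Q(F,F)=\int_{\R^d\times\mathbb S^{d-1}}|v-v_*|^\gamma\,b\Big(\frac{v-v_*}{|v-v_*|}\cdot\omega\Big)\big(F(v')F(v_*')-F(v)F(v_*)\big)\,dv_*\,d\omega.
\]
Here $v'=v+y$ and $v'_*=v+y'$, where $y$ and $y'$ are the components of $v_*-v$ parallel and orthogonal to $\omega$. Hard spheres and disks correspond to $\gamma=1$ and $b(t)=|t|$. The collision frequency $\nu$ is comparable to $\la v\ra^\gamma$.

\smallskip
\emph{Assumption} (L2). In Carleman's variables, $dv_*\,d\omega$ becomes $2|y|^{2-d}\delta_0(y\cdot y')\,dy\,dy'$. In each of the two gain terms of $K$, integrate the Gaussian factor over the remaining hyperplane. With $\hat z=z/|z|$ this gives
\[
|k(v,v+z)|\le C\nu(v)\,\frac{\la z\ra^d}{|z|^{d-1}}\exp\Big(-\frac{|z|^2}8-\frac{(2v\cdot\hat z+|z|)^2}8\Big).
\]
The loss term $C|z|^\gamma\sqrt{\mu(v)\mu(v+z)}$ obeys the same bound. By dominated convergence, $\nu(v)^{-1}\int|k(v,v+z)|\la z\ra^mdz\to0$ as $|v|\to\infty$. The contribution of $|z|\notin[1/n,n/2]$ also tends to zero as $n\to\infty$, uniformly in $v$. So the restriction of $k$ to $\{|v|,|v'|\le n,\ |v-v'|\ge1/n\}$ is a suitable $k_\delta$ for large $n$.

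\smallskip
\emph{Assumption} (L1). By the linearized $H$-theorem, $L\ge0$ and its null space consists of the collision invariants times $\sqrt\mu$. By \eqref{eq:split}, $\nu^{-1/2}K\nu^{-1/2}$ is a norm limit of Hilbert-Schmidt operators, hence compact. Coercivity follows from the Fredholm alternative.

\smallskip
\emph{Assumption} (B1). Isotropy and the conservation laws are classical. For a collision invariant $\varphi$, the coefficient of $s^2$ in the identity $Q(\mu e^{s\varphi},\mu e^{s\varphi})=0$ gives $2\Gamma(\varphi\sqrt\mu,\varphi\sqrt\mu)=L(\varphi^2\sqrt\mu)$.

\smallskip
\emph{Assumption} (B2). The integrand of $\Gamma$ carries the factor $\sqrt{\mu(v_*)}$. The first bound then follows from $\la v\ra\le\la v'\ra\la v_*'\ra$. For the second one, the Cauchy-Schwarz inequality and the change of variables $(v,v_*)\mapsto(v',v_*')$ give
\[
\int\nu^{-1}|\Gamma(f,h)|^2\,dv\lesssim\iint|v-v_*|^\gamma|f(v)|^2|h(v_*)|^2\,dv\,dv_*\lesssim|f|_\nu^2|h|_\nu^2.
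\]

\end{document}
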